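\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MSh}{\mathrm{MSh}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Brane}{\mathrm{Brane}}
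\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\fib}{\mathrm{fiber}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\proj}{\mathrm{proj}}
\renewcommand{\SS}{\mathit{SS}}

\begin{document}

\title{Brane structures on closed sets without Reeb chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed subset of a one-jet space $J^1M$ that has no Reeb chords. Under a condition on the ends of $Z$, and none on its local structure, we construct a Hamiltonian invariant, fully faithful functor from microlocal sheaves of spectra on $Z$ to sheaves on $M$. Earlier theorems of this kind require $Z$ to be smooth or sufficiently isotropic. The functor also exists for every stably polarized Liouville manifold, Weinstein or not. The main step is to show that the Kashiwara--Schapira presheaf needs no sheafification along a compact displaceable set.
\end{abstract}

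\maketitle

\section{Introduction}

Our starting point is the following sheaf-theoretic form of the Nadler--Zaslow correspondence \cite{NZ}, proved in \cite[\S 3.18]{JT}.

\begin{theorem*}[Jin--Treumann]
Let $L\subset T^*M$ be an embedded exact Lagrangian, asymptotic to a smooth Legendrian $\Lambda\subset T^\infty M$. Suppose that $L$ is tame and lower exact, has a finite-to-one wavefront, and obeys \cite[Assumption 3.7]{JT}. Then in the diagram
\[
\Gamma(L,\Brane_L)\longleftarrow \Sh^0_{\bL}(M\times\bR)\longrightarrow \Sh_\Lambda(M)
\]
the left arrow is an equivalence and the right arrow is fully faithful.
\end{theorem*}

Nadler and Shende \cite{NSh} constructed such a functor for singular Legendrians and for Weinstein manifolds. They assume that both the Legendrian and the skeleton are ``sufficiently isotropic,'' and a hypothesis of this kind persists in later work \cite{LNS,GKLW}. We show that it is unnecessary. The Legendrian $\bL$ can be replaced by an arbitrary closed set without Reeb chords, subject only to a condition at infinity.

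\subsection{Closed sets and their ends}\label{intro:ends}
Give $J^1M=T^*M\times\bR$ the contact form $dt+\xi\,dx$, regard it as the part $\{\tau>0\}$ of $T^\infty(M\times\bR)$, and let $\pi:J^1M\to T^*M$ be the projection. An exact Lagrangian with primitive $f$ lifts to the Legendrian $\bL=\{(p,-f(p))\}$. (Our $t$ is the negative of the one in \cite{JT}.)

A closed set $Z\subset J^1M$ carries a sheaf of categories $\MSh_Z$ of microlocal sheaves, recalled in \S\ref{notation}. For $Z=\bL$ it is the locally constant sheaf $\Brane_L$. Call $Z$ \emph{chordless} if $\pi|_Z$ is injective, and let $\Lambda$ be the set of limit points of $\pi(Z)$ in $T^\infty M$. We consider three types of behavior at infinity.

\begin{enumerate}
\item[(I)] \emph{Conic ends.} $Z$ is the union of a compact set and finitely many sets $\{(x,\xi,t_i)\mid (x,[\xi])\in\Lambda_i,\ |\xi|\geq R\}$, where the $t_i$ are constants and the $\Lambda_i\subset T^\infty M$ are disjoint compact sets.
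\item[(II)] \emph{Lower exact ends.} $Z$ lies over a compact subset of $M$, and $t$ is proper and bounded below on $Z$. The minimum $m(s)$ of $|\xi|$ on $Z\cap\{t=s\}$ tends to $\infty$, and $\int^\infty ds/m(s)<\infty$. For $s$ at least some $t_0$, these level sets have pairwise disjoint images in $T^\infty M$.
\item[(III)] \emph{Complete collars.} $Z=\bL$, where $L$ is a smooth exact Lagrangian with bounded primitive. For some complete metric on $L$, the inclusion of $L$ extends to a proper symplectic embedding of the closed unit disk bundle $D^*L$.
\end{enumerate}

Let $\Sh^0_Z(M\times\bR)$ be the category of sheaves that vanish for $t\ll0$ and have singular support in $Z\cup\{\tau=0\}$. For a lower exact Lagrangian this is the category $\Sh^0_\bL$ above \cite[Appendix A]{JT}. Coefficients are in any ring spectrum $\bk$.

\begin{thmA}
Let $Z\subset J^1M$ be a closed chordless set of type \textup{(I)}, \textup{(II)} or \textup{(III)}. Then in the diagram
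\begin{equation}\label{eq:main}
\Gamma(Z,\MSh_Z)\longleftarrow \Sh^0_Z(M\times\bR)\xrightarrow{\ \proj_{1,*}\ }\Sh_\Lambda(M)
\end{equation}
the left arrow is an equivalence and the right arrow is fully faithful. The composite functor is invariant under compactly supported contact isotopies of $J^1M$.
\end{thmA}

In (I) and (II) the sets $Z$ and $\Lambda$ may have any dimension and need not admit a stratification. In particular, every compact chordless set is allowed. In (III) the Lagrangian need not be tame, have a Legendrian limit, or lie over a compact part of $M$.

The Lagrangians of Jin and Treumann have type (II). Indeed, their level sets form a smooth Legendrian isotopy $\Lambda_\sigma$, $\sigma\in[0,1]$, along which $|dt|=|\xi|H_\sigma\,|d\sigma|$ for a bounded contact Hamiltonian $H$ \cite[\S 3.6]{JT}. This bounds the integral, and disjointness of the levels is part of their Assumption 3.7.

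\subsection{Some condition at infinity is necessary}
An example of W.~Li, recorded after \cite[Assumption 3.7]{JT}, shows that the left arrow can fail to be an equivalence. In the following example there is no fully faithful functor of any kind.

Let $\bk$ be a field and $e\in\{\frac12,1\}$. Let $L\cong\bR$ be an embedded curve in $T^*S^1$ with ends $\xi=x^{-e}$ and $\xi=2x^{-e}$, $x\to0^+$. Then $\Gamma(L,\Brane_L)\simeq\Mod(\bk)$. The set $\Lambda$ is one point, so $\Sh_\Lambda(S^1)\simeq\Mod(\bk[y])$. If an object of this category had derived endomorphism algebra $\bk$, then $y$ would act on it by a scalar $a$. It would then be a sum of shifts of $\bk[y]/(y-a)$, and would have a nonzero self-extension. So no $\bk$-linear functor $\Gamma(L,\Brane_L)\to\Sh_\Lambda(S^1)$ is fully faithful.

For $e=\frac12$ the primitive is bounded, so the collar in (III) cannot be omitted. For $e=1$ all of (II) holds except disjointness of the levels.

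\subsection{Sheafification}
The earlier proofs glue local representatives of a microlocal sheaf along a front projection, which must be in a sufficiently good position. We glue in the cosphere bundle instead. For $K\subset T^\infty X$, let $\cD(K)$ be the quotient of $\Sh(X)$ by the sheaves whose singular support misses $K$. Call a compact set $K$ \emph{displaceable} if there is a contact Hamiltonian $h\geq0$ whose flow obeys $\phi_s(K)\cap K=\varnothing$ for arbitrarily small $s>0$.

\begin{thmB}
If $K\subset T^\infty X$ is compact and displaceable, then $\cD(K)\to\Gamma(K,\MSh)$ is an equivalence.
\end{thmB}

There is no condition on singular supports here. The hypothesis on $K$ cannot be omitted: if $X=\bR$ and $K=[0,1]\times\{+dx\}$, the map $\bk_{[0,\infty)}\to\bk_{[1,\infty)}$ is nonzero in $\cD(K)$ and zero in $\Gamma(K,\MSh)$. One consequence of Theorem B is an antimicrolocalization theorem for all compact sets without short chords (Corollary \ref{cor:double}).

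\subsection{Liouville manifolds}
Let $(W,\lambda)$ be the completion of a Liouville domain. A stable polarization of $W$ determines a sheaf $\MSh$ on $W\times\bR$ \cite{Sh,NSh}. For a closed set $\Lambda\subset\partial_\infty W$, let $\fc_\Lambda$ be the union of the core of $W$ and the cone over $\Lambda$, placed in $W\times\{0\}$. Conditions (I) and (III) make sense in $W\times\bR$.

\begin{thmC}
Let $W$ be any stably polarized Liouville manifold.
\begin{enumerate}
\item If $Z\subset W\times\bR$ is closed, chordless, and of type \textup{(I)} or \textup{(III)}, with limit set $\Lambda$, then there is a fully faithful functor
\[
\Gamma(Z,\MSh_Z)\to\Gamma(\fc_\Lambda,\MSh_{\fc_\Lambda})
\]
that preserves limits and colimits.
\item For every closed $\Lambda$, the category $\Gamma(\fc_\Lambda,\MSh_{\fc_\Lambda})$ is presentable. Up to equivalence it is unchanged when $\lambda$ is replaced by $\lambda+dg$ with $g$ compactly supported.
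\end{enumerate}
\end{thmC}

In the stably polarized case, this removes the ``sufficiently Weinstein'' hypotheses from both parts of the main theorem of \cite{NSh}.

\subsection{Precedents}
The categories $\cD(K)$ are due to Kashiwara and Schapira, who compute their morphisms when $K$ is a point \cite[Thm.~6.1.2]{KS}. Waschkies \cite{Wa} treats certain subsets of a cotangent fiber. The extra variable $t$, torsion objects, and the argument of Lemma \ref{lem:displace} come from Tamarkin \cite{Ta}; see also \cite{GS}. Doubling a sheaf and then pushing one copy away is Guillermou's method \cite{Gu}, developed in \cite{JT,NSh}. We rely on Kuo's treatment of continuation maps \cite{Kuo}, and Lemma \ref{lem:orth} is a variant of noncrossing lemmas in \cite{Kuo,Zh}. Step 3 in \S\ref{sec:proofB} is a Mayer--Vietoris argument of the kind found in \cite[\S 5]{Ro}. Tamarkin categories of open sets are studied in \cite{KSZ}, and Tamarkin-type categories of Weinstein manifolds in \cite{IK}.

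\subsection{Questions}
Nadler and Shende allow arbitrary Maslov data, while we prove Theorem C only for stable polarizations. Does it hold in their generality? Is $\Gamma(\fc_\Lambda,\MSh_{\fc_\Lambda})$ compactly generated when $W$ is not Weinstein? Finally, \S\ref{sec:admissible} gives a sufficient condition at infinity that is more general than (I) and (III). We do not know a geometric condition that is also necessary.

\section{Microlocal sheaves on closed sets}

\subsection{Notation}\label{notation}
Let $X$ be a manifold and $\Sh(X)$ the stable $\infty$-category of all sheaves of $\bk$-modules on $X$. We write $\Hom$ for the mapping spectrum, and regard $\SS(F)$ as a closed subset of $T^\infty X$. For $A\subset T^\infty X$ put
\[
\cN_A=\{F\mid \SS(F)\cap A=\varnothing\},\qquad \cD(A)=\Sh(X)/\cN_A .
\]
Let $\cD_Z(A)\subset\cD(A)$ be the full subcategory of sheaves whose singular support is contained in $Z$ in some neighborhood of $A$.

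As in \cite{NSh}, $\MSh$ is the sheafification of $U\mapsto\cD(U)$ in large $\infty$-categories, and $\MSh_Z$ is the subsheaf of objects supported in $Z$. For compact $K$, the categories $\cD(K)$ and $\Gamma(K,\MSh)$ are the filtered colimits of $\cD(U)$ and $\Gamma(U,\MSh)$ over the open sets $U\supset K$.

\subsection{Lenses and projectors}\label{sec:lenses}
Let $U\subset T^\infty X$ be open. A \emph{lens in $U$} is a sheaf that is left orthogonal to $\cN_U$ and whose singular support is a compact subset of $U$. We use two known facts \cite[\S 2.7]{JT}, \cite{GV}, \cite[Thm.~1.2]{Kuo}: the category $\cN_U$ is closed under limits and colimits, and its left orthogonal is generated under colimits by lenses in $U$. In particular, $F\in\cN_U$ if and only if $\Hom(\ell,F)=0$ for every lens $\ell$ in $U$.

Write $Q_U$ and $R_U$ for the left and right adjoints to $\cN_U\subset\Sh(X)$, and put $P_UF=\fib(F\to Q_UF)$. Then $P_U$ identifies $\cD(U)$ with the left orthogonal of $\cN_U$, and
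\begin{equation}\label{eq:proj}
\SS(P_UF)\subset\overline U,\qquad \SS\big(\Cone(R_UF\to F)\big)\subset\overline U.
\end{equation}
The first inclusion holds because $P_UF$ is built from lenses in $U$. The second holds because the cone is right orthogonal to $\cN_U$, which contains every lens in the complement of $\overline U$.

If $U$ is an increasing union of open sets $U_n$, then
\begin{equation}\label{eq:union}
\cD(U)\simeq\varprojlim\cD(U_n).
\end{equation}
Indeed, the restriction functor is conservative, and its left adjoint $(F_n)\mapsto\varinjlim P_{U_n}F_n$ is fully faithful because restriction to each $U_m$ preserves colimits.

\subsection{Guillermou--Kashiwara--Schapira}\label{sec:GKS}
Let $\phi_s$, $s\in[0,1]$, be a contact isotopy of $T^\infty X$ with Hamiltonian $h_s$, and put $\phi=\phi_1$. We use the following results of \cite[Thm.~3.7, Props.~3.12 and 4.8]{GKS} and \cite[\S 3]{Kuo}. The kernels involved are defined over the sphere spectrum, so the results hold for every $\bk$.

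Each sheaf $F$ extends uniquely to a family $\phi_sF$ with singular support in the movie of $\SS(F)$. The functors $\phi_s$ are equivalences, and $\SS(\phi_sF)=\phi_s(\SS(F))$. By uniqueness, the family is unchanged if $h_s$ is altered away from $\phi_s(\SS(F))$, and it is constant if $h_s$ vanishes on $\phi_s(\SS(F))$.

If $h_s\geq0$ on a closed invariant set $A$, then for sheaves with singular support in $A$ the family determines a natural \emph{continuation map} $\kappa_F:F\to\phi F$. For two commuting Hamiltonians that are nonnegative on $A$, the continuation map of the sum is the composite of the two continuation maps. We call $\phi$ \emph{nonnegative} if $h_s\geq0$ everywhere.

\begin{lemma}\label{lem:orth}
Let $\phi$ be nonnegative.
\begin{enumerate}
\item If $h_s$ and $dh_s$ vanish on $\SS(G)$ for all $s$, then $\kappa_F$ induces isomorphisms
\[
\Hom(\phi F,G)\xrightarrow{\sim}\Hom(F,G),\qquad \Hom(G,F)\xrightarrow{\sim}\Hom(G,\phi F).
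\]
This also holds if $h_s\geq0$ only on a closed invariant set containing $\SS(F)$ and $\SS(G)$.
\item The singular support of $\Cone(\kappa_F)$ lies in $\supp(h)\cap(\SS(F)\cup\phi\,\SS(F))$. If $\supp(h)$ is compact, this cone is a lens in any neighborhood of $\supp(h)$.
\item The conclusion of \textup{(1)} holds if $\bigcup_s\phi_s(\SS(F))\cap\supp(h)$ is compact and disjoint from $\SS(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\kappa_G$ is invertible. By naturality, composition with $\kappa_G$ is the composite
\[
\Hom(F,G)\xrightarrow{\phi}\Hom(\phi F,\phi G)\xrightarrow{\kappa_F^*}\Hom(F,\phi G).
\]
So $\kappa_F^*$ is invertible. The other assertion is symmetric.

(2) By (1), the cone is orthogonal on both sides to every sheaf whose singular support misses $\supp(h)$. These include all lenses in the complement of $\supp(h)$.

(3) Multiply $h$ by a bump function equal to $1$ near the given compact set and to $0$ near $\SS(G)$. This does not change $\kappa_F$, and now (1) applies.
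\end{proof}

\begin{lemma}\label{lem:displace}
If $\phi$ is nonnegative, $K$ is compact, and $\phi(K)\cap K=\varnothing$, then $\kappa_F$ is zero in $\cD(K)$ for every $F$.
\end{lemma}

\begin{proof}
Choose an open set $U\supset K$ with $\phi(\overline U)\cap U=\varnothing$. By \eqref{eq:proj} we have $\phi P_UF\in\cN_U$, so $\Hom(P_UF,\phi P_UF)=0$. By naturality, the composite $P_UF\to F\to\phi F$ is zero. Its first arrow is invertible in $\cD(K)$.
\end{proof}

\subsection{Proof of Theorem B}\label{sec:proofB}
Every compact subset of a displaceable set is displaceable. Suppose $K=K_1\cup K_2$ with $K_1,K_2$ compact, and let $h$ displace $K$. Put $\cC=\cD(K)$, and let $\cA_i\subset\cC$ be the subcategory of objects whose singular support misses $K_i$. Thus $\cD(K_i)=\cC/\cA_i$.

\emph{Step 1: $\cA_1$ and $\cA_2$ are orthogonal on both sides.}
It suffices to show that $\Hom_\cC(F,G)=0$ whenever $\SS(F)\cap\SS(G)\cap K=\varnothing$. A morphism of $\cC$ is a roof whose apex has the same singular support as $F$ along $K$. So we need only show that a map of sheaves $F\to G$ vanishes in $\cC$.

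Cut $h$ off outside a neighborhood of $K$, so that its support is compact and misses $\SS(F)\cap\SS(G)$. Take a small time at which the flow $\phi$ displaces $K$. By Lemma \ref{lem:orth}(3), the map $F\to G$ factors through $\kappa_F$. By Lemma \ref{lem:displace}, it vanishes in $\cC$.

It follows that the direct sums $A_1\oplus A_2$, with $A_i\in\cA_i$, form a stable subcategory $\cA\simeq\cA_1\times\cA_2$. The category $\cC$ is a filtered colimit of presentable stable categories, so it is idempotent complete \cite[Lemma 1.2.4.6]{HA}. Therefore so are $\cA_1$, $\cA_2$ and $\cA$, and $\cA$ is closed under retracts in $\cC$.

\emph{Step 2: $\cD(K_1\cap K_2)=\cC/\cA$.}
We must show that $F\in\cA$ whenever $\SS(F)$ misses $K_1\cap K_2$. Cut $h$ off so that it is unchanged near $K_1$ and its support is compact and misses $\SS(F)\cap K_2$. Take a small time at which the flow $\phi$ displaces $K_1$.

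By Lemma \ref{lem:orth}(2), the fiber $E$ of $\kappa_F$ belongs to $\cA_2$. By Lemma \ref{lem:displace}, $F$ is a retract of $E$ in $\cC/\cA_1$. Hence $F$ vanishes in $\cC/\cA$. Since $\cA$ is closed under retracts, $F\in\cA$.

\emph{Step 3: the functor $\cC\to\cC/\cA_1\times_{\cC/\cA}\cC/\cA_2$ is an equivalence.}
The fiber of $\Hom_\cC(F,G)\to\Hom_{\cC/\cA}(F,G)$ is the filtered colimit of $\Hom_\cC(F,A)$ over $A\in\cA_{/G}$ \cite[Thm.~I.3.3]{NiS}. Since $\cA_{/G}=(\cA_1)_{/G}\times(\cA_2)_{/G}$, this fiber is the direct sum of the corresponding fibers for $\cA_1$ and $\cA_2$. So the functor is fully faithful.

An object of the fiber product is represented by a roof $F_1\leftarrow E\to F_2$ in $\cC$ whose two cones lie in $\cA$. Using the splitting of these cones, factor each leg as $E\to E_i\to F_i$, with $\Cone(E_i\to F_i)\in\cA_i$ and $\Cone(E\to E_i)\in\cA_{3-i}$. Let $F$ be the pushout of $E_1\leftarrow E\to E_2$. The cone of $E_i\to F$ lies in $\cA_i$. Thus $F\cong F_i$ in $\cC/\cA_i$, compatibly with the given roof.

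\emph{Step 4.}
We have shown that $K'\mapsto\cD(K')$, defined on compact subsets of $K$, carries unions to fiber products. Also $\cD(\varnothing)=0$, and $\cD(K')$ is the colimit of its values on compact neighborhoods of $K'$ in $K$. These are the axioms for a $\mathcal K$-sheaf. By \cite[Thm.~7.3.4.9]{HTT}, a $\mathcal K$-sheaf with values in large $\infty$-categories is the same thing as a sheaf, evaluated on compact sets.

The map from this sheaf to $\MSh|_K$ is an equivalence on stalks, by the definition of $\MSh$. As $K$ has finite covering dimension, the map is an equivalence \cite[Thm.~7.2.3.6, Cor.~7.2.1.12]{HTT}. \qed

\subsection{Sweeping}
Theorem B represents a microlocal sheaf by an actual sheaf, but it controls the singular support only in an unspecified neighborhood of $K$. We next enlarge that neighborhood.

Let $\Omega\subset T^\infty X$ be an open set with a contact form, and let $T_\epsilon$ be the local Reeb flow. Call a closed subset $Z\subset\Omega$ \emph{sweepable} if, for every compact $C\subset\Omega$, there is a Hamiltonian $h\geq0$ with compact support in $\Omega$ whose flow $\psi_s$ obeys:
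\begin{enumerate}
\item[(S1)] $\psi_1(Z)\cap C=\varnothing$;
\item[(S2)] for each compact $K\subset Z$ and all sufficiently small $\epsilon>0$, we have $\psi_s(T_\epsilon K)\cap Z=\varnothing$ for all $s\in[0,1]$.
\end{enumerate}

\begin{theorem}\label{thm:sweep}
If $Z\subset\Omega$ is sweepable, then $\cD_Z(\Omega)\to\Gamma(Z,\MSh_Z)$ is an equivalence.
\end{theorem}

\begin{proof}
Fix a compact set $C\subset\Omega$, and choose $h$ and $\psi$ for it. Put $C'=C\cup\supp(h)$, and let $C^+\subset\Omega$ be any compact neighborhood of $C'$. Put $K=Z\cap C$ and $K^+=Z\cap C^+$.

\emph{Two isotopies.} Let $N\subset\Omega$ be any neighborhood of $K^+$. Let $\theta$ be the time-$\epsilon$ flow of a nonnegative Hamiltonian that has compact support in $N$ and equals $1$ near $K^+$. For small $\epsilon$ we have $\theta^{-1}(C')\subset C^+$, and therefore $\theta(Z)\cap C'\subset T_\epsilon K^+$. In particular $\theta(Z)$ misses $K$.

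By (S1) and (S2), for small $\epsilon$ the set $\psi_1(T_\epsilon K^+)$ misses $C$, and the compact set $\bigcup_s\psi_s(T_\epsilon K^+)$ misses $Z$. Multiply $h$ by a bump function equal to $1$ near the latter set and to $0$ near $Z$, and let $\rho$ be the time-one flow. Then $\rho$ is nonnegative, it is supported in $C'-Z$, and
\begin{equation}\label{eq:rho}
\rho\theta(Z)\cap C=\varnothing .
\end{equation}

We claim the following.
\begin{enumerate}
\item[(a)] Every object of $\cD_Z(K^+)$ is isomorphic in $\cD(K)$ to an object of $\cD_Z(C)$.
\item[(b)] If $F,G\in\cD_Z(C^+)$, every morphism $F\to G$ in $\cD(K^+)$ agrees in $\cD(K)$ with a morphism of $\cD(C)$.
\item[(c)] A morphism of $\cD_Z(C^+)$ that vanishes in $\cD(K^+)$ vanishes in $\cD(C)$.
\end{enumerate}

For (a), given $F$, choose $N$ with $\SS(F)\cap N\subset Z$. Put $E=\fib(F\to\theta F)$. Since $\SS(\theta F)$ misses $K$, the map $E\to F$ is invertible in $\cD(K)$. So is $E\to\rho E$, by Lemma \ref{lem:orth}(2). The same lemma gives $\SS(E)\subset Z\cup\theta(Z)$. Thus $\SS(\rho E)\subset Z\cup\rho\theta(Z)$, and $\rho E\in\cD_Z(C)$ by \eqref{eq:rho}.

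For (b) and (c), suppose we are given a map $F\to B$ with $B\in\cN_{K^+}$. Choose $N$ disjoint from $\SS(B)$, with $\SS(F)\cap N\subset Z$, and define $E$ as before. We make three observations.
\begin{itemize}
\item The map $F\to B$ factors through $F\to\theta F$, by Lemma \ref{lem:orth}(1).
\item The map $\Hom(\rho\theta F,G)\to\Hom(\theta F,G)$ is invertible, because the support of $\rho$ misses $\SS(G)$.
\item We have $\rho\theta F\in\cN_C$. Indeed, a point that $\rho\theta$ carries into $C$ lies in $C^+$, where $\SS(F)\subset Z$, so \eqref{eq:rho} applies.
\end{itemize}

In (c), after replacing $F$ by the apex of a roof, we have a map of sheaves $F\to G$ that factors through some such $B$. It therefore factors through $\theta F$, and then through $\rho\theta F$. So it vanishes in $\cD(C)$.

In (b), we have a roof $F\leftarrow\fib(F\to B)\to G$. By the first observation it can be replaced in $\cD(K)$ by a roof $F\leftarrow E\to G$. By the second, $E\to G$ extends to $E'=\fib(F\to\rho\theta F)$. By the third, $E'\to F$ is invertible in $\cD(C)$. This proves the claims.

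\emph{Passage to the limit.} Exhaust $\Omega$ by compact sets $C_n$ such that $C_{n+1}$ is a choice of $C_n^+$, and put $K_n=Z\cap C_n$. The $K_n$ are displaceable, by (S2) with $s=0$. By \eqref{eq:union} and Theorem B, the functor in the statement is the limit of the functors
\[
r_n:\cD_Z(C_n)\to\cD_Z(K_n).
\]
Each $r_n$ is conservative. By (b) and (c), on the homotopy groups of mapping spectra the kernels and cokernels of the $r_n$ form towers with zero transition maps. The Milnor sequence shows that $\varprojlim r_n$ is fully faithful.

Now let $(F_n)$ be an object of $\varprojlim\cD_Z(K_n)$. By (a), choose $G_n\in\cD_Z(C_n)$ and isomorphisms $r_nG_n\cong F_n$. By (b), the resulting isomorphism $G_{n+1}\cong G_n$ in $\cD(K_{n-1})$ lifts to a morphism in $\cD(C_{n-1})$. The lift is invertible because $r_{n-1}$ is conservative. With these isomorphisms, the objects $G_{n+1}\in\cD_Z(C_n)$ form an object of the limit, and its image is isomorphic to $(F_n)$.
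\end{proof}

\begin{cor}\label{cor:double}
Let $Z\subset T^\infty X$ be any compact set. Suppose that a Reeb flow obeys $T_sZ\cap Z=\varnothing$ for $0<s\leq c$. Then
\[
\Gamma(Z,\MSh_Z)\simeq\Sh_{Z\cup T_cZ}(X)/\Sh_{T_cZ}(X).
\]
In particular, $\Gamma(Z,\MSh_Z)$ is presentable and embeds fully faithfully in $\Sh_{Z\cup T_cZ}(X)$.
\end{cor}

\begin{proof}
Let $\Omega$ be the complement of $T_cZ$, so that the right side is $\cD_Z(\Omega)$. Given a compact $C\subset\Omega$, choose $c'<c$ with $T_{c'}Z\cap C=\varnothing$. The set $\bigcup_{0\leq s\leq c'}T_sZ$ is a compact subset of $\Omega$. A nonnegative Hamiltonian with compact support in $\Omega$ that equals $c'$ near this set obeys (S1) and (S2). The embedding is $P_\Omega$.
\end{proof}

\section{Cutoffs, torsion, and the Nadler--Zaslow functor}

\subsection{Contactizations}\label{sec:setting}
We treat Theorems A and C together. Let $W\subset T^*M$ be open, and let $\lambda$ be a one-form on $W$ that differs from $\xi\,dx$ by an exact form. Shift the coordinate $t$ on $W\times\bR\subset J^1M$ so that the contact form is $dt+\lambda$. The Reeb flow $T_c$ is translation in $t$.

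Let $v$ be the Liouville vector field of $\lambda$. A \emph{cutoff} for a compact set $C\subset W$ is a compactly supported function $h:W\to[0,1]$ that equals $1$ near $C$. Its contact flow $\phi^h_s$ commutes with $T_c$, covers the Hamiltonian flow of $h$, and obeys
\[
\dot t=h-v(h).
\]
Call the cutoff \emph{convex} if $-1\leq v(h)\leq0$. In that case $0\leq\dot t\leq2$.

We assume that $v$ is complete and that every compact set has a convex cutoff. If $W$ is a Liouville manifold with cylindrical coordinate $r$, one can take $h=\chi(r)$ with $\chi$ slowly decreasing. If $W=T^*M$, one can take $\chi(\log|\xi|)$ times a bump function on $M$.

Put $\cT=\cD(W\times\bR)$ and $\cT_Z=\cD_Z(W\times\bR)$. Objects of $\cT$ can be represented by sheaves with $\tau\geq0$ on their singular support, so there are continuation maps $\tau_c:F\to T_cF$ for $c\geq0$. They are given by convolution with $\bk_{[0,\infty)}\to\bk_{[c,\infty)}$ \cite{GS}. In particular,
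\begin{equation}\label{eq:cont}
\varinjlim_{\epsilon\to0^+}T_{-\epsilon}F\cong F .
\end{equation}

\subsection{Admissible sets}\label{sec:admissible}
Let $Z\subset W\times\bR$ be a closed set on which $t$ is bounded. Call $Z$ \emph{admissible} if, for every compact $C\subset W$ and every $a>0$:
\begin{enumerate}
\item[(A1)] some cutoff $h$ for $C$ has $\phi^h_s(T_cZ)\cap Z=\varnothing$ for all $0\leq s\leq a$ and $c>0$;
\item[(A2)] some cutoff $h$ for $C$ has $\phi^h_{-s}(T_aZ)\cap Z=\varnothing$ for all $0\leq s\leq a/4$.
\end{enumerate}
These conditions say that cutting off the Reeb flow creates no chords.

Condition (A1) implies that $Z$ is sweepable in $W\times\bR$. Indeed, given a compact subset of $W\times\bR$, let $C$ be its image in $W$, and choose $a$ so large that $T_aZ$ misses the given subset. Then $ah$ obeys (S1) and (S2). Since $t$ is bounded on $Z$, we can cut $ah$ off at large $|t|$ without changing the relevant trajectories.

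\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item The set $W\times\{0\}$ is admissible.
\item A closed chordless set on which $t$ is bounded, and tends to a constant at infinity, obeys \textup{(A2)}.
\item Chordless sets of type \textup{(I)} or \textup{(III)} are admissible.
\item If $Z\subset W\times\bR$ is admissible, so is $Z\times\bR^d\subset W\times\bC^d\times\bR$, where $\bC^d$ has its radial Liouville form.
\end{enumerate}
\end{lemma}

\begin{proof}
We are free to enlarge $C$. Let $h$ be a convex cutoff for $C$. A trajectory of $\phi^h$ either stays over $C$ or never lies over $C$. In the first case it is a Reeb trajectory, and it cannot violate (A1) or (A2) for a chordless set. In the second case, $\phi^h_sT_c$ raises $t$ by at least $c$, and $\phi^h_{-s}T_a$ raises $t$ by at least $a/2$. This proves (1) and (2).

For type (I), it remains to exclude trajectories that join the cones over different sets $\Lambda_i$. Let $h=\chi(r)$ decrease only where $r\geq R$. (If $M$ is not compact, multiply by a bump function on $M$ equal to $1$ near the image of $Z$.) The flow then moves points by $O(ae^{-R})$ in the contact boundary. For large $R$, this is less than the distance between any two of the $\Lambda_i$.

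For type (III), there is a coordinate $u$ on $D^*L\times\bR$ in which the contact form is $du+p\,dq$ and $\bL=\{p=0,\,u=0\}$. The set $C\cap D^*L$ is compact. By completeness there is a compactly supported $h_L:L\to[0,1]$ that equals $1$ near the image of this set in $L$ and has $|dh_L|<1/(2a)$. By properness, $h_L(q)$ extends from $\{|p|\leq\frac12\}$ to a cutoff $h$ for $C$. For $|s|\leq a$ we have
\[
\phi^h_s(T_c\bL)=\{p=-s\,dh_L,\ u=c+sh_L\}.
\]
In both (A1) and (A2), the coordinate $u$ is positive on this set.

For (4), let $h_1$ be a cutoff that works for $Z$, and put $h=h_1(w)\chi(|z|^2)$. Both factors are constant along the flow, and $z$ rotates at a speed proportional to $h_1\chi'$. Choose $\chi'$ so small that in time $a$ the angle is less than $\pi$. A nontrivial trajectory that starts and ends over $\bR^d$ then has $h_1\chi'z=0$. So $z$ is constant, and $(w,t)$ follows the flow of $h_1$ at the reduced speed $\chi\leq1$. This is excluded by the choice of $h_1$.
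\end{proof}

\begin{prop}\label{prop:shift}
Suppose that $t$ is bounded on $Z$ and that \textup{(A2)} holds. For $F,G\in\cT_Z$ and $c\geq0$, the map $\Hom_\cT(F,G)\to\Hom_\cT(F,T_cG)$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $a>0$ and $0<\delta\leq a/4$. Put $G'=T_aG$ and $B=\Cone(T_{-\delta}G'\to G')$. We first show that $\Hom_\cT(F,B)=0$.

Let $O\subset W$ be a relatively compact open set, and let $h$ be a cutoff for $\overline O$ as in (A2). The Hamiltonians $1-h$ and $h$ commute, and their homogeneous extensions are nonnegative on $\{\tau\geq0\}$. So $\tau_\delta$ factors as
\[
T_{-\delta}G'\to\phi^h_{-\delta}G'\to G'.
\]
Let $B_h$ be the cone on the second arrow. By Lemma \ref{lem:orth}(1), applied to lenses in $O\times\bR$, the first arrow is invertible in $\cD(O\times\bR)$. Hence so is the induced map $B\to B_h$.

Let $O'\subset W$ be a relatively compact open neighborhood of $\supp(h)$. By (A2) and Lemma \ref{lem:orth}(3),
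\[
\Hom_{\cD(O'\times\bR)}(F,B_h)=\Hom(P_{O'\times\bR}F,B_h)=0.
\]
The compactness required in that lemma holds because $t$ is bounded on $Z$. The restriction map
\[
\Hom_{\cD(O'\times\bR)}(F,B)\to\Hom_{\cD(O\times\bR)}(F,B)
\]
factors through this zero spectrum. Letting $O$ exhaust $W$, we obtain $\Hom_\cT(F,B)=0$ from \eqref{eq:union}.

It follows that $\Hom_\cT(F,T_cG)\to\Hom_\cT(F,T_{c'}G)$ is invertible whenever $0<c\leq c'$. Let $c\to0$ and use \eqref{eq:cont}.
\end{proof}

\subsection{Torsion}\label{sec:torsion}
Let $\cT^b\subset\cT$ consist of the objects on whose singular support in $W\times\bR$ the function $t$ is bounded. An object is \emph{torsion} if some $\tau_c$ vanishes on it. The torsion objects of $\cT^b$ form a thick subcategory that contains the cones of all the $\tau_c$. Morphisms in the quotient $\cT_\infty$ are given by
\begin{equation}\label{eq:tor}
\Hom_{\cT_\infty}(F,G)=\varinjlim_{c\to\infty}\Hom_\cT(F,T_cG).
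\end{equation}
These are formal consequences of the action of $(\bR,\leq,+)$ on $\cT^b$; see \cite[\S 6]{GS}. By Proposition \ref{prop:shift}, the functor $\cT_Z\to\cT_\infty$ is fully faithful whenever $t$ is bounded on $Z$ and (A2) holds.

An object $B\in\cT^b$ is torsion if, for some $b$, it is left orthogonal to $\cN_{W\times(-\infty,b)}$ or right orthogonal to $\cN_{W\times(b,\infty)}$. In either case $\Hom(B,T_cB)=\Hom(T_{-c}B,B)$ vanishes for large $c$. In particular, every lens in $W\times\bR$ is torsion.

\begin{lemma*}
The functor $\cT_{W\times\{0\}}\to\cT_\infty$ is an equivalence.
\end{lemma*}

\begin{proof}
It is fully faithful by Lemma \ref{lem:examples}(1). Write $R=R_{W\times(0,\infty)}$. Every object of $\cT_\infty$ is isomorphic to a translate $F$ whose singular support in $W\times\bR$ lies in $\{0\leq t\leq a\}$ for some $a$. Let $B$ be the cone on $RF\to F$. By \eqref{eq:proj}, its singular support lies in $\{t\geq0\}$, and on $\{t>0\}$ it agrees with that of $F$. Hence $RF\in\cT_{W\times\{0\}}$, and $B\in\cT^b$ is torsion.
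\end{proof}

Let $\Psi$ be the composite
\[
\Psi:\cT^b\to\cT_\infty\simeq\cT_{W\times\{0\}}.
\]
The proof shows that $\Psi\cong RT_a$ on objects with $|t|\leq a$ on their singular support. The symmetric argument gives $\Psi\cong Q_{W\times(-\infty,0)}T_{-a}$ on the same objects. Therefore $\Psi$ preserves limits and colimits on each $\cT_Z\subset\cT^b$.

\subsection{The singular support of $\Psi F$}\label{sec:support}
Let $\Phi_r$ be the Liouville flow. Say that $w\in W$ \emph{escapes $Z$} if it has a neighborhood $N$ such that, as $r\to\infty$, the sets $\Phi_r(N)$ eventually miss $\pi(Z)$ and eventually miss any given compact set. Let $\fc_Z\subset W\times\{0\}$ be the closed set of points that do not escape $Z$. For $W=T^*M$, it is the union of the zero section and the cone over $\Lambda$. For a Liouville manifold, it is $\fc_\Lambda$.

\begin{lemma*}
If $t$ is bounded on $Z$, then $\Psi(\cT_Z)\subset\cT_{\fc_Z}$.
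\end{lemma*}

\begin{proof}
After a translation we may assume that $t\geq0$ on $Z$. Let $F\in\cT_Z$ and $E=RF\cong\Psi F$. The contact flow of a Hamiltonian $\beta(t)$ is
\[
\dot t=\beta(t),\qquad \dot w=\beta'(t)\,v .
\]
Compactly supported cutoffs of the Hamiltonian $t$ vanish on $\SS(E)$, so their flows fix $E$ by \S\ref{sec:GKS}. Thus the part of $\SS(E)$ in $W\times\{0\}$ is invariant under $\Phi_r$.

Let $w$ escape $Z$, and put $O=\bigcup_{r\geq r_0}\Phi_r(N)$, with $r_0$ so large that $O$ misses $\pi(Z)$. By the invariance just proved, it suffices to show that $\Hom(\ell,E)=0$ for every lens $\ell$ in $O\times\bR$.

Choose $\beta$ smooth, bounded and nondecreasing, with $\beta(t)=0$ exactly when $t\leq0$. Its flow is
\[
(w,t)\mapsto\big(\Phi_{\log\gamma_s'(t)}(w),\gamma_s(t)\big),
\]
where $\gamma_s$ is the flow of $\beta\,\partial_t$. For $s\geq0$ it carries $O\times\bR$ into itself. The trajectories of $\SS(\ell)$ sweep out a compact set in each unit of time. Cutting $\beta$ off near these sets, inside $O\times\bR$, we obtain continuation maps $\ell=\ell_0\to\ell_1\to\cdots$. The Hamiltonians involved are nonnegative and vanish on $\SS(E)$ and $\SS(F)$.

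For $t>0$ we have $\gamma_s'(t)=\beta(\gamma_s(t))/\beta(t)$. If $\gamma_s(t)$ remains in a compact subset of $(0,\infty)$ as $s\to\infty$, then $t\to0$, so $\gamma'_s(t)\to\infty$. It follows that $\SS(\ell_n)$ eventually misses each compact subset of $W\times(0,\infty)$. Hence $\ell_\infty=\varinjlim\ell_n$ belongs to $\cN_{W\times(0,\infty)}$. Lemma \ref{lem:orth}(1) and the definition of $R$ now give
\[
\Hom(\ell,E)\cong\Hom(\ell_\infty,E)\cong\Hom(\ell_\infty,F)\cong\Hom(\ell,F)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Let $W$ be as in \S\ref{sec:setting}, and let $Z\subset W\times\bR$ be admissible. Then in the diagram
\[
\Gamma(Z,\MSh_Z)\longleftarrow\cT_Z\xrightarrow{\ \Psi\ }\cT_{\fc_Z}\longrightarrow\Gamma(\fc_Z,\MSh_{\fc_Z})
\]
the outer arrows are equivalences, and $\Psi$ is fully faithful and preserves limits and colimits.
\end{theorem}

\begin{proof}
The sets $Z$ and $\fc_Z\subset W\times\{0\}$ obey (A1), so Theorem \ref{thm:sweep} applies to both. The assertions about $\Psi$ were proved in \S\ref{sec:torsion} and \S\ref{sec:support}.
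\end{proof}

\subsection{Proof of Theorem A for types (I) and (III)}\label{sec:cotangent}
Take $W=T^*M$ and $\lambda=\xi\,dx$. The left orthogonal realization of $\cT$ consists of the sheaves with $F*\bk_{[0,\infty)}\cong F$, and these have $\tau\geq0$ on their singular support \cite[\S 4]{GS}. A sheaf with $\tau\geq0$ belongs to it exactly when $\Gamma_c(\{x\}\times(-\infty,c),F)=0$ for all $x$ and $c$. By the microlocal Morse lemma, this holds if the sheaf vanishes for $t\ll0$.

Such a sheaf is constant in the $t$-direction over any interval on which its singular support misses $J^1M$. So if $t$ is bounded below on $Z$, the objects of $\cT_Z$ vanish for $t\ll0$, and $\cT_Z=\Sh^0_Z(M\times\bR)$.

If $F\in\cT^b$, then $F$ is also constant in $t$ for $t\gg0$, with value $\proj_{1,*}F$. For large $c$, the restriction map
\[
F\to F_{\{t\geq c\}}\cong\proj_{1,*}F\boxtimes\bk_{[c,\infty)}
\]
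has a fiber supported in a bounded range of $t$. That fiber is torsion, so naturally
\begin{equation}\label{eq:psi}
\Psi F\cong\proj_{1,*}F\boxtimes\bk_{[0,\infty)}.
\end{equation}
The functor $E\mapsto E\boxtimes\bk_{[0,\infty)}$ is fully faithful. The singular support of $E\boxtimes\bk_{[0,\infty)}$ in $J^1M$ is the conic singular support of $E$, placed at $t=0$. Thus Lemma \ref{lem:examples}(3) and Theorem \ref{thm:general} prove the assertions about \eqref{eq:main}. \qed

\subsection{Proof of Theorem A for type (II)}
A diffeomorphism $\gamma$ from $\bR$ onto an interval, with $\gamma'>0$, acts on $J^1M$ by
\[
(x,\xi,t)\mapsto(x,\gamma'(t)\xi,\gamma(t)).
\]
It preserves the image of each point in $T^\infty M$.

\emph{The left arrow.} We show that $Z$ is sweepable. Given a compact set $C$, choose $a$ with $t<a+\min_Zt$ on $C$. Let $\beta(t)\geq0$ be compactly supported and equal to $1$ on a long interval. Its flow for time $a$ carries $Z$ off $C$.

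Suppose that $T_\epsilon$, followed by this flow for a time $s\leq a$, carries $p\in Z$ to $p'\in Z$. If $t(p)\leq t_0$, the trajectory stays where $\beta=1$, so it is a Reeb chord. Otherwise $t(p')>t(p)>t_0$, and $p,p'$ have the same image in $T^\infty M$. Both cases are excluded.

Since $t$ is proper on $Z$, we can cut $\beta$ off in the $T^*M$-direction without changing these trajectories. So $Z$ is sweepable, and Theorem \ref{thm:sweep} applies.

\emph{The right arrow.} Let $B$ bound $|\xi|$ on $Z\cap\{t\leq t_0\}$, and choose $t_1>t_0$ with $m>B$ on $[t_1,\infty)$. The function $1/m$ is upper semicontinuous and integrable on $[t_1,\infty)$. So there is a diffeomorphism $\gamma:\bR\to(-\infty,b)$, with $b$ finite, such that
\[
\gamma(t)=t\ \text{ for }t\leq t_1,\qquad \gamma'm>B\ \text{ on }[t_1,\infty),\qquad \gamma'm\to\infty .
\]
Let $Z'$ be the image of $Z$. It is closed in $J^1M$, it has the same limit set $\Lambda$, and $t\to b$ at infinity on $Z'$.

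The set $Z'$ is also chordless. Points with $t\leq t_1$ have not moved. Points on different levels $t\geq t_0$ have different images in $T^\infty M$. A point with $t\leq t_0$ and a point with $t\geq t_1$ are distinguished by $|\xi|$. By Lemma \ref{lem:examples}(2), \S\ref{sec:torsion}, \S\ref{sec:support} and \eqref{eq:psi}, the functor $\proj_{1,*}:\cT_{Z'}\to\Sh_\Lambda(M)$ is fully faithful.

Let $j=1_M\times\gamma$, an open embedding of $M\times\bR$ in itself, and let $F\in\Sh^0_Z(M\times\bR)$. The sheaf $j_*F$ is the limit, as $b'\to b$, of the direct images of its restrictions to $\{t<b'\}$. By \cite[Prop.~5.4.8]{KS}, passing to such a direct image adds covectors $-\sigma\,dt$, with $\sigma\geq0$, to the singular support along $t=b'$. In $J^1M$ this only increases $|\xi|$. The added points therefore leave every compact set as $b'\to b$, and $\SS(j_*F)\cap J^1M\subset Z'$.

Put $\widetilde F=(j_*F)*\bk_{[0,\infty)}\in\cT_{Z'}$. Then $j^*\widetilde F\cong F$ and $\proj_{1,*}\widetilde F\cong\proj_{1,*}F$. Since $\widetilde F$ is left orthogonal to $\cN_{J^1M}$,
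\[
\Hom(\widetilde F,\widetilde G)\cong\Hom(\widetilde F,j_*G)\cong\Hom(F,G).
\]
So $F\mapsto\widetilde F$ is fully faithful, and hence so is $\proj_{1,*}$ on $\Sh^0_Z(M\times\bR)$. \qed

\subsection{Hamiltonian invariance}
Let $\phi$ be a compactly supported contact isotopy of $J^1M$. The functor $\phi$ carries $\cN_U$ to $\cN_{\phi(U)}$. It therefore identifies the left arrow of \eqref{eq:main} for $Z$ with the left arrow for $\phi(Z)$.

Choose a compactly supported nonnegative isotopy $\psi$ whose Hamiltonian is so large on the support of $\phi$ that $\phi_s\psi_s$ is nonnegative. We obtain natural maps
\[
F\to\phi\psi F\leftarrow\phi F.
\]
Their cones are lenses in $J^1M$ by Lemma \ref{lem:orth}(2). Lenses are torsion, so $\proj_{1,*}$ kills them by \eqref{eq:psi}. Thus $\proj_{1,*}\phi F\cong\proj_{1,*}F$, naturally in $F$. This completes the proof of Theorem A.

Since $\pi|_Z$ is proper, a compactly supported Hamiltonian isotopy of $T^*M$ moves $Z$ in the same way as some such $\phi$. So those isotopies are covered too.

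\begin{cor}
Let $\bk$ be a field, $M$ a connected manifold, and $Z\subset J^1M$ any compact chordless set. Then either $\Gamma(Z,\MSh_Z)=0$, or \eqref{eq:main} is an equivalence $\Gamma(Z,\MSh_Z)\simeq\Loc(M)$.
\end{cor}

\begin{proof}
Here $\Lambda$ is empty and $\proj_{1,*}$ is restriction to $t\gg0$. So its image in $\Loc(M)$ is closed under colimits and under tensoring with local systems. Let $G$ be the generator of $\Loc(M)$ that corepresents the stalk at a point $x$. If $E\neq0$ is in the image, then $E\otimes G\cong E_x\otimes G$ has a shift of $G$ as a retract. So $G$ is in the image.
\end{proof}

\subsection{Proof of Theorem C}
We first recall how $\MSh$ is defined, in a form that fits \S\ref{sec:setting}. Let $W_0\subset W$ be a Liouville domain with completion $W$. The stable polarization is a stable isomorphism $TW\cong\sigma\otimes\bC$, where $\sigma$ is a real vector bundle. Let $M$ be the total space of a real vector bundle of large rank over $W$, chosen so that $TM$ is stably isomorphic to $\sigma$.

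Gromov's $h$-principle \cite[Thm.~12.1.1]{EM} gives a symplectic embedding $W_0\to T^*M$, homotopic to the inclusion $W_0\subset M$, whose normal bundle is trivialized compatibly with the polarizations. Since $H^1(M)\cong H^1(W_0)$, we can make the embedding exact by translating by a closed one-form on $M$.

A tubular neighborhood of $W_0$ contains a Liouville domain with completion $W\times\bC^d$. Add to $\xi\,dx$ the differential of a compactly supported function, so that the sum restricts to the Liouville form of this domain. The resulting Liouville field on $T^*M$ is complete. Its flow extends the embedding to an exact open embedding $W\times\bC^d\subset T^*M$.

For a closed set $Z\subset W\times\bR$, the sheaf $\MSh_Z$ is by definition the restriction of $\MSh_{Z\times\bR^d}$ to $Z\times\{0\}$. It depends only on the stable polarization, and $\MSh_{Z\times\bR^d}$ is pulled back from it \cite{Sh,NSh}. In particular, the two sheaves have the same global sections.

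For (1), the set $Z\times\bR^d$ is admissible by Lemma \ref{lem:examples}(3) and (4). A point $(w,z)$ escapes it if $w\notin\fc_\Lambda$ or $z\notin\bR^d$. Thus $\fc_{Z\times\bR^d}\subset\fc_\Lambda\times\bR^d$, and Theorem \ref{thm:general} gives the functor.

For (2), Theorem \ref{thm:sweep} identifies $\Gamma(\fc_\Lambda,\MSh_{\fc_\Lambda})$ with $\cT_{\fc_\Lambda\times\bR^d}$, which is presentable. Replacing $\lambda$ by $\lambda+dg$ replaces $t$ by $t-g$. This does not change $\cT$, $\cT^b$ or $\cT_\infty$.

Let $\fc'_\Lambda\subset\{t=g\}$ be the relative core of the new form. Each of $\fc_\Lambda$ and $\fc'_\Lambda$ is chordless, and each is of type (I), with limit set $\Lambda$, for both forms. So $\cT_{\fc_\Lambda\times\bR^d}$ and $\cT_{\fc'_\Lambda\times\bR^d}$ both embed fully faithfully in $\cT_\infty$. By \S\ref{sec:support}, applied once for each form, the image of either one is contained in the image of the other. Hence the two categories are equivalent. \qed

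\end{document}
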